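\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\N}{\mathbf N}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title{Lipschitz cohomology, sweepouts, and groups without expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct closed aspherical manifolds whose fundamental groups contain no expander, even in the weak sense, and whose cohomology is not canonically Lipschitz. Thus the converse of Dranishnikov's theorem on Lipschitz cohomology and expanders is false. These manifolds also fail the Carlsson--Pedersen conditions. The new obstruction comes from a spectral waist inequality for flat tori with constants independent of the dimension. To realize it in a manifold we prove an aspherical Higman embedding theorem that uses only graphs of groups.
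\end{abstract}
\maketitle

\section{Introduction}

Connes, Gromov and Moscovici [CGM] proved the Novikov conjecture for the cohomology classes of a group that come from finite dimensional families of Lipschitz maps to a Euclidean space. A closed aspherical manifold has \emph{canonically Lipschitz cohomology} if a single family of a standard form accounts for all of its classes. Nonpositively curved manifolds are the model. Dranishnikov [D1] extended this to all manifolds satisfying the Carlsson--Pedersen conditions [CP]. He also found a limit to the method: the fundamental group of such a manifold cannot contain an expander. Aspherical manifolds whose groups contain expanders exist by the work of Gromov [G], Sapir [S] and Osajda [Os].

This leaves the question whether expanders are the only obstruction. Our main result (Theorem 4) says that they are not. There is a closed aspherical manifold $M$ such that no expander is weakly embedded in $\pi_1(M)$, and yet the class $1\in H^0(M;\Q)$ is not proper Lipschitz for any parameter space. The role of this class is explained in [D2]. It follows that $M$ fails the Carlsson--Pedersen conditions and that $\pi_1(M)$ does not embed coarsely in any Hadamard manifold. Products with tori give such classes in all degrees.

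The parallel question for Yu's method [Yu] of coarse embeddings in Hilbert space was answered by Arzhantseva and Tessera with their relative expanders [AT1], [AT2]; see also [DK]. Our graphs are modeled on that idea, but the argument of [D1] does not apply to them. It averages a Lipschitz map over a measure on which all Lipschitz maps are nearly constant, and our groups carry no diffuse measures of this kind. Recently counterexamples were found to the coarse Novikov conjecture [O1] and to the injectivity of the reduced Baum--Connes map [O2]; we do not use them. We know of no earlier obstruction to Lipschitz cohomology of an aspherical manifold that works in the absence of expanders. We do not decide whether a coarse embedding of $\pi_1(M)$ in Hilbert space implies that $M$ has canonically Lipschitz cohomology.

The obstruction is Theorem 1. It says that an $N$-parameter sweepout of a flat torus has a fiber near which some function of bounded Dirichlet energy is localized, with a bound that does not depend on the dimension of the torus. The proof combines Lusztig's family of flat bundles [Lu] with a Callias potential, used as in the band inequalities of [CZ] and [HKKZ]. Random graphs that imitate tori of growing dimension then give a group with no sweepouts and no expanders (Theorem 2).

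Sapir's theorem [S] would embed this group in a group with a finite classifying space, but it does not say that no expanders are created on the way. We therefore prove a version (Theorem 3) in which the larger group is assembled from the given one by graphs of groups. It uses the modular machines of Aanderaa and Cohen [AC]. The device of deriving a relation from several sectors and a trivial copy of them is adapted from Sapir's hubs.

\section{Sweepouts}

A proper map $\beta:P\to\R^N$ of a locally compact metrizable space is \emph{essential} if $\beta^*\omega\ne0$ in $H^N_c(P;\Q)$, where $\omega$ generates $H^N_c(\R^N;\Q)$.

\medskip
DEFINITION. A \emph{sweepout of dimension $N$} of a metric space $Y$ is a map $\alpha:Y\times P\to\R^N$ such that
\begin{enumerate}
\item $\alpha(\cdot,p)$ is 1-Lipschitz for every $p$;
\item $\alpha(y,\cdot)$ is continuous, proper and essential for every $y$;
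\item for every $r$ there is $c(r)$ with $\diam\{y:|\alpha(y,p)|\le r\}\le c(r)$ for all $p$.
\end{enumerate}

Multiplying by the identity of $\R$, we may assume that $N$ is even. A Hadamard manifold has the sweepout $\alpha(y,p)=\exp_p^{-1}(y)$, written in a global orthonormal frame. Hence every finitely generated group that embeds coarsely in a Hadamard manifold has a sweepout.

Let $X$ be the universal cover of a closed aspherical manifold with group $\Gamma$. Its \emph{proper Lipschitz classes} ([CGM], [D1]) are the slant products $\alpha^*\omega/b$. Here $P$ is a finite dimensional complex with a proper $\Gamma$-action, $b$ is an invariant locally finite rational cycle on $P$, and $\alpha:X\times P\to\R^N$ is invariant, 1-Lipschitz in the first variable and proper in the second. If the cohomology is canonically Lipschitz, then every class is proper Lipschitz.

\begin{proposition}
Let $M$ and $M'$ be closed aspherical manifolds, where $M'$ may be a point. If a proper Lipschitz class of $M\times M'$ has nonzero restriction to $M'$, then $\pi_1(M)$ has a sweepout.
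\end{proposition}

\begin{proof}
Let $X,X'$ be the universal covers and $\Gamma,\Gamma'$ the groups. Write the class as $\alpha^*\omega/b$ with $\alpha:X\times X'\times P\to\R^N$. Put $P'=X'\times_{\Gamma'}P$ and $\alpha'(\gamma,[x',p])=\alpha(\gamma x_0,x',p)$. After rescaling, $\alpha'$ satisfies (1).

We may take $x'$ in a compact fundamental domain. Then $|\alpha'(\gamma,[x',p])|\le r$ implies that $\gamma^{-1}p$ lies in a compact set $K_r$. So $\alpha'(\gamma,\cdot)$ is proper, and (3) holds because only finitely many translates of $K_r$ meet $K_r$. The restriction of the class to $M'$ is the slant product of $\alpha'(\gamma,\cdot)^*\omega$ with $b$. Hence $\alpha'(\gamma,\cdot)$ is essential.
\end{proof}

\begin{theorem}
Let $T$ be a flat torus of even dimension, let $N$ be even, and let $\beta:P\to\R^N$ be proper and essential. Let $H_p:T\to\R^N$, $p\in P$, be a family of maps, continuous in the uniform norm, whose coordinates are $\kappa$-Lipschitz. Suppose that
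$$\sup_{u\in T}\Big|H_p(u)-\frac{\beta(p)}{|\beta(p)|}\Big|\le\frac12$$
for $p$ outside a compact set. Then for every $s>4N\kappa$ there are $p\in P$ and a function $\phi\ge0$ in the Sobolev space $H^1(T)$ with $\int\phi^2=1$ and
$$\int_T|\nabla\phi|^2+s^2|H_p|^2\phi^2\le sN\kappa .$$
\end{theorem}

\begin{proof}
Let $D_\theta$ be the Dirac operator of $T$ twisted by the flat line bundle $\theta$ in the dual torus $\hat T$, and let $\tau$ be the grading of the spinors. Let $\sigma$ be a graded Clifford module that represents the Bott class of $\R^N$, so that $\sigma(v)$ is odd and self-adjoint and $\sigma(v)^2=|v|^2$. Put $h=\beta/\max(1,|\beta|)$ and $H_p^t=(1-t)H_p+th(p)$ for $0\le t\le 1$. Consider the odd self-adjoint Fredholm operators
$$C^t_{\theta,p}=D_\theta\otimes1+s\,\tau\otimes\sigma(H^t_p).$$
We have $D_\theta^2=\nabla^*\nabla$. The cross term in the square of $C^t_{\theta,p}$ is a sum of $N$ Clifford multiplications of norm at most $s\kappa$. Therefore
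$$\|C^t_{\theta,p}\xi\|^2\ge\int|\nabla\xi|^2+(s^2|H^t_p|^2-sN\kappa)|\xi|^2.\eqno(*)$$

For $p$ outside a compact set we have $|H_p^t|\ge1/2$, and the operators are invertible by $(*)$. Hence the family has an index in the compactly supported group $K^0(\hat T\times P)$, independent of $t$. At $t=1$ this index is the external product of the index of the family $D_\theta$ with the pullback of the Bott class by $\beta$. By the family index theorem, the Chern character of the first factor generates the top cohomology of $\hat T$ [Lu]. That of the second is a nonzero multiple of $\beta^*\omega$. So the index is not zero, and some $C^0_{\theta,p}$ annihilates a unit vector $\xi$. By $(*)$ and Kato's inequality, $\phi=|\xi|$ is as required.
\end{proof}

\section{Graphs over tori}

Let $T=(\R/n\Z)^d$ with $d=2n^2$. Consider the probability density
$$\rho(v)=\prod_{j=1}^d\cos^2(\pi v_j/2),\qquad v\in[-1,1]^d,$$
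and let $S$ be convolution with $\rho$ on $T$. We need two properties of $\rho$, both independent of $d$.

First, the functions $\partial_j\log\rho$ are independent with mean $0$ and variance $\pi^2$. So $\int|\partial_e\rho|\le\pi$ for every unit vector $e$, and $Sf$ is $\pi$-Lipschitz whenever $|f|\le1$. Second, the Hessian of $-\log\rho$ is at least $\pi^2/2$. By [BE] this gives the logarithmic Sobolev inequality $\operatorname{Ent}_\rho(f^2)\le\int|\nabla f|^2\rho$.

\begin{lemma}
Let $\phi\ge0$, $\int\phi^2=1$ and $\int|\nabla\phi|^2\le K$. Put $\psi=(S\phi^2)^{1/2}$. If $k:T\times T\to[0,2]$ satisfies $\iint\phi(u)^2k(u,u+v)\rho(v)\,du\,dv\ge9/10$, then
$$\iint\phi(u)\psi(u+v)k(u,u+v)\rho(v)\,du\,dv\ge\tfrac12e^{-5(K+1)}.$$
\end{lemma}

\begin{proof}
Take expectations for the measure $\phi(u)^2\rho(v)\,du\,dv$, and put $\zeta=\log(\phi(u)^2/\psi(u+v)^2)$. Then
$$\mathbf E\,\zeta=\int_T\operatorname{Ent}_\rho\big(\phi(w-\cdot)^2\big)\,dw\le K,\qquad \mathbf E\,e^{-\zeta}\le\int\psi^2=1 .$$
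So $\mathbf E\max(\zeta,0)\le K+1$, and $\zeta>10(K+1)$ with probability at most $1/10$. The integral in question equals $\mathbf E\,ke^{-\zeta/2}\ge(\frac9{10}-\frac2{10})e^{-5(K+1)}$.
\end{proof}

Let $\Theta$ be a finite $D$-regular graph. We give its vertex set $V$ the uniform probability measure. Let $A=(m^{-1}\Z/n\Z)^d\subset T$. Assign to each oriented edge $e$ from $e^-$ to $e^+$ a \emph{voltage} $v_e\in m^{-1}\Z^d\cap[-1,1]^d$, with opposite voltages on opposite edges. This defines a covering graph $Y\to\Theta$ with vertex set $A\times V$ and edges from $(u,e^-)$ to $(u+v_e,e^+)$.

On $L^2(T\times V)$ let $E$ be averaging over $V$, and let $Q$ be averaging over the cubes of side $1/m$ centered at the points of $A$. We identify functions on $Y$ with the step functions in the range of $Q$. Put
$$Wf(u,x)=\frac1D\sum_{e^-=x}Qf(u+v_e,e^+).$$

\medskip
DEFINITION. The graph $Y$ is an \emph{$\epsilon$-model} of $T$ if $\|W-SE\|<\epsilon$.

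\begin{lemma}
Let $N$ be even, $K=100N^2\pi^2$, $\delta=\frac12e^{-5(K+1)}$ and $\epsilon\le\delta/4$. Let $\Gamma$ be a finitely generated group. Suppose that for some $L$ there are $\epsilon$-models $Y$, with $|V|$ arbitrarily large, and injective maps $Y\to\Gamma$ that send adjacent vertices to points at distance at most $L$. Then $\Gamma$ has no sweepout of dimension $N$.
\end{lemma}

\begin{proof}
Suppose that $\alpha$ is a sweepout. Put $r=4L/\delta$, and let $C$ be the cardinality of a ball of radius $c(r)$ in $\Gamma$. Take a model $Y\subset\Gamma$ with $|V|>8C/\delta$ and define
$$a_p(y)=\frac{\alpha(y,p)}{\max(r,|\alpha(y,p)|)},\qquad H_p=SEa_p .$$
Since $Y$ is finite, the hypothesis of Theorem 1 holds with $\beta=\alpha(y_0,\cdot)$ and $\kappa=\pi$. Taking $s=100N\pi$, we obtain $p$ and $\phi$ with $\int|\nabla\phi|^2\le K$ and $\int|H_p|^2\phi^2\le1/100$.

Write $a=a_p=(a^1,\dots,a^N)$ and $k(u,u')=1-\langle Ea(u),Ea(u')\rangle$. Then
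$$\iint\phi(u)^2k(u,u+v)\rho(v)=1-\int\phi^2\langle Ea,H_p\rangle\ge\frac9{10}.$$
Lemma 1 gives
$$\delta\le\langle SE\psi,\phi\rangle-\sum_j\langle SE(\psi a^j),\phi a^j\rangle .$$
Since $\sum_j\|\psi a^j\|\|\phi a^j\|\le1$, replacing $SE$ by $W$ changes the right side by at most $2\epsilon$. It then becomes the average over oriented edges $e$ of
$$\int\phi(u)\,Q\psi(u+v_e)\,\big(1-\langle a(u,e^-),a(u+v_e,e^+)\rangle\big)\,du .$$
The last factor is at most $2$, and it is at most $L/r$ where $|a(u,e^-)|=1$. By condition (3), $|a|<1$ at no more than $C$ vertices of $Y$, and these lie over at most $C$ vertices of $\Theta$. Thus $\delta\le2\epsilon+L/r+2C/|V|<\delta$, a contradiction.
\end{proof}

Models are obtained as random coverings, in the spirit of [BL].

\begin{lemma}
For every rational $\epsilon>0$ there are $D,n_0,\ell_0$ and $D$-regular $\epsilon$-models $Y_n\to\Theta_n$ of the tori $(\R/n\Z)^{2n^2}$, $n\ge n_0$, with the following properties. Here $g$ is the girth of $\Theta_n$.
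\begin{enumerate}
\item[(a)] $\diam\Theta_n\le4g$ and $|A|\le g$.
\item[(b)] For $\ell_0\le\ell\le n$, every reduced path in $\Theta_n$ of length at least $g/8$ has a subpath of length $\ell$ whose total voltage has more than half of its coordinates at distance greater than $\ell^{1/3}$ from $n\Z$.
\end{enumerate}
The graphs can be computed from $\epsilon$ and $n$.
\end{lemma}

\begin{proof}
Choose $D$ such that $34D^{-1/6}<\epsilon/2$ and $D-1$ is a prime congruent to $1$ modulo $4$. By [LPS] there are arbitrarily large $D$-regular graphs $\Theta$ with $|V|\le D^{2g}$ and $\diam\Theta\le4g$ whose random walk operator $B$ satisfies $\|B-E\|\le\lambda=2/\sqrt D$.

Fix $n$. The Poincar\'e inequality on cubes gives $\|S-QSQ\|\le2\sqrt d/m$. Fix $m\ge100$ that makes this less than $\epsilon/2$. On step functions $QSQ$ is convolution with a symmetric product measure $\mu$ on $m^{-1}\Z^d\cap[-1,1]^d$, whose factors have variance at least $1/10$. Choose the voltages independently with law $\mu$. We show that all the conditions hold with probability tending to $1$ as $|V|\to\infty$. This is clear for (a).

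Decompose the step functions according to the characters $\chi$ of $A$. Then $W$ becomes an operator $W_\chi$ on $\ell^2(V)$ with entries $\chi(v_e)/D$, and $QSQE$ becomes $\hat\mu(\chi)E$. The self-adjoint operator $R=W_\chi-\hat\mu(\chi)B$ has entries of mean zero, bounded in modulus by those of $2B$.

If $f$ and $f'$ take values in $\{\pm1,\pm i\}$, then $\langle Rf,f'\rangle$ is an average of $D|V|/2$ independent centered variables of modulus at most $2$. By Hoeffding's inequality its modulus exceeds $\eta=10/\sqrt D$ with probability at most $4e^{-3|V|}$. There are $|A|16^{|V|}$ triples $(\chi,f,f')$, so with probability tending to $1$ this never happens. By convexity we then have $|\langle Rf,f'\rangle|\le2\eta\|f\|_\infty\|f'\|_\infty$ for all $f,f'$.

For a unit vector $f$ let $f_2=f\cdot1_{|f|>t}$. Then $E|f_2|\le1/t$, so $\|Rf_2\|\le2\|B|f_2|\|\le2(\lambda+1/t)$. Taking $t=D^{1/6}$ we get
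$$\|W_\chi-\hat\mu(\chi)E\|\le2\eta t^2+4(\lambda+1/t)+\lambda\le34D^{-1/6}<\epsilon/2 .$$
So $Y$ is an $\epsilon$-model.

Now consider a simple path of length $\ell\le n$. By the Berry--Esseen and Chebyshev inequalities there is an absolute $\ell_0$ such that, for $\ell\ge\ell_0$, each coordinate of its voltage is within $\ell^{1/3}$ of $n\Z$ with probability at most $1/16$. This happens for at least half of the coordinates with probability at most $2^d16^{-d/2}=2^{-d}$. For large $g$, a reduced path of length $\lceil g/8\rceil$ contains at least $g/(16n)$ edge-disjoint subpaths of length $\ell$. So (b) fails with probability at most $nD^{3g}2^{-ng/8}$, which tends to $0$ if $n>24\log_2D$.

Finally, (a), (b) and the strict inequalities for the matrices $W_\chi$ can be certified by finite computations. So the graphs are found by exhaustive search.
\end{proof}

\section{Expanders}

Countable groups are given proper left invariant metrics.

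\medskip
DEFINITION. Let $\mu_i$ be finitely supported probability measures on metric spaces. The sequence is \emph{concentrated} if for every $\epsilon>0$ there is $r(\epsilon)\ge1$ such that, for all $i$, any two sets of $\mu_i$-measure at least $\epsilon$ are at distance at most $r(\epsilon)$. It is \emph{diffuse} if $\sup_y\mu_i(B_r(y))\to0$ for every $r$. A space, or a family of spaces, is \emph{expander-free} if it carries no concentrated diffuse sequence.
\medskip

Both properties of a sequence are coarse invariants. They survive moving the mass by a bounded distance, and conditioning on sets of measure bounded away from zero. A coarse quasi-embedding of an expander in the sense of [D1], also called a weak embedding, sends the uniform measures to a concentrated diffuse sequence. So an expander-free space admits no such embedding.

\begin{lemma}
(i) For a concentrated sequence of measures on trees there are balls of radius $r(1/8)$ and measure greater than $1/4$.

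(ii) A countable group $G$ that acts on a tree with expander-free vertex stabilizers is expander-free.
\end{lemma}

\begin{proof}
Put $r=r(1/8)$. Every measure on a tree has a median, that is, a vertex all of whose branches have measure at most $1/2$.

(i) Suppose that the $r$-ball about a median has measure at most $1/4$. Grouping the branches, we split its complement into two sets of measure at least $1/8$ at distance greater than $r$. This is impossible.

(ii) Let $\mu_i$ be concentrated and diffuse on $G$. Fix a vertex $o$, and let $v_i$ be a median for the image of $\mu_i$ under $\gamma\mapsto\gamma o$. Let $\Phi$ be the finite set of vertices on the segments $[o,\gamma o]$ with $d(1,\gamma)\le r$, and put $Z_i=\{\gamma:v_i\in\gamma\Phi\}$. Elements outside $Z_i$ that lie over different branches at $v_i$ are at distance greater than $r$. As in (i), $\mu_i(Z_i)>1/4$. But $Z_i$ is a union of at most $|\Phi|$ left cosets of stabilizers of vertices of $\Phi$. Passing to a subsequence and conditioning, we get a concentrated diffuse sequence on one of these stabilizers.
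\end{proof}

We say that a group is \emph{built from} $G$ if it lies in the smallest class of countable groups that contains $G$ and is closed under taking subgroups, finite index overgroups, and fundamental groups of graphs of groups with vertex groups in the class. By Lemma 4, a group built from an expander-free group is expander-free.

\begin{lemma}
For fixed $\epsilon$, the components of the graphs $Y_n$ of Lemma 3 form an expander-free family.
\end{lemma}

\begin{proof}
Let $\mu_i$ be a concentrated diffuse sequence on components of $Y_{n_i}$. Then $n_i\to\infty$. Put $r=r(1/100)$.

The coordinates $u_j:Y_n\to\R/n\Z$ are 1-Lipschitz. Apply Lemma 4(i) to a half circle of $(u_j)_*\mu_i$-measure at least $1/2$. This gives an arc of uniformly bounded length and measure at least $1/8$. Its closed $r$-neighborhood $I_j$ has measure at least $0.99$, and its length is bounded by a constant $K$ independent of $i$ and $j$. By Markov's inequality, the set $Z$ of all $y$ with $u_j(y)\in I_j$ for at least $0.9d$ indices $j$ has measure at least $0.9$. By concentration, some $r$-connected component $Z_i$ of $Z$ has measure at least $1/100$.

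Balls of radius less than $g/4$ in $Y_n$ are isometrically embedded trees. So by Lemma 4(i), for large $i$ the set $Z_i$ does not lie in a ball of radius $g/8$. Hence there is an $r$-chain in $Z_i\cap B_{g/8+r}(y)$ from a point $y$ to a point $y'$ with $d(y,y')>g/8$. This ball is a tree, so every vertex of the geodesic $[y,y']$ is within $r$ of the chain. Thus any two vertices of $[y,y']$ have at least $0.8d$ coordinates that differ by at most $K+2r$. This contradicts (b) for a fixed $\ell\ge\ell_0$ with $\ell^{1/3}>K+2r$.
\end{proof}

We recall some graphical small cancellation theory. Consider a family of finite connected graphs, each containing a cycle, with a reduced labelling by a finite alphabet. Suppose that the label of a reduced path of length at least $1/100$ of the girth of its graph occurs nowhere else in the family. Let $G$ be generated by the alphabet, with the labels of closed paths as relations. We call the images of the graphs under label preserving maps to the Cayley graph \emph{blocks}. The following facts are in [Gr, Theorem 2.18] and [GS, \S2].
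\begin{itemize}
\item Free bases of the fundamental groups of the graphs give an aspherical presentation of $G$.
\item Blocks are isometrically embedded and convex. A reduced path that lies in two blocks is shorter than $1/100$ of the girth of each.
\item Every closed path bounds a diagram whose faces map to simple cycles in blocks, and in which every interior arc of a face $\Pi$ is shorter than $|\partial\Pi|/100$.
\item (Strebel's formula.) In a disc diagram with at least two faces,
$\sum_\Pi(6-2e(\Pi)-i(\Pi))\ge6$,
where $e(\Pi)$ and $i(\Pi)$ count the maximal exterior and interior arcs of $\Pi$.
\end{itemize}

\begin{lemma}
If the family of graphs is expander-free, then so is $G$.
\end{lemma}

\begin{proof}
Fix a geodesic $[1,x]$ for every $x\in G$. The \emph{level} of a vertex $x$ is $|x|=d(1,x)$. Call a block \emph{deep} for $x$ if it meets $[1,x]$ in a segment of length at least a third of its girth. The segments of two deep blocks overlap in less than $3/100$ of the length of either. So neither contains the other, and every vertex lies in at most two of them.

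Given $\ell<|x|$, let $e_\ell(x)$ be the edge of $[1,x]$ between the levels $\ell$ and $\ell+1$. Let $\mathcal S(x)$ consist of this edge, the deep blocks that contain it, and the deep blocks that contain the upper end of the segment of one of those blocks. Then $|\mathcal S(x)|\le5$, and every member of $\mathcal S(x)$ is within $|x|-\ell$ of $x$.

\smallskip
\emph{Claim. If $r\ge 1$, $d(x,y)\le r$ and $|x|,|y|\ge\ell+10r$, then $\mathcal S(x)\cap\mathcal S(y)\ne\emptyset$.}
\smallskip

Take a diagram for the triangle with sides $[1,x]$, $[x,y]$, $[y,1]$. Apply Strebel's formula to a disc component with at least two faces. Faces with $e\ge2$ have $i\ge2$ and contribute at most $0$. Faces with $e=0$, or with a single exterior arc that is geodesic, have $i>50$. There are at most three other faces, and each contributes at most $3$. It follows that $i\le5$ for every face. So interior arcs make up at most $1/20$ of the perimeter of a face. The edges on any one side make up at most half of it. In particular, every face has edges on at least two sides.

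If $e_\ell(x)$ lies on no face, then it also lies on another side. This side must be $[1,y]$, and so $e_\ell(x)=e_\ell(y)$. Thus we may assume that $e_\ell(x)$ lies on a face $\Pi$ and $e_\ell(y)$ lies on a face $\Pi'$. If one of these faces meets $[x,y]$, then its perimeter is at least $18r$. Hence each of them has more than a third of its perimeter on each of $[1,x]$ and $[1,y]$. So their blocks $\Lambda$ and $\Lambda'$ are deep for both $x$ and $y$. This proves the claim if $\Pi=\Pi'$.

By planarity, faces with edges on both $[1,x]$ and $[1,y]$ occur in the same order along these two sides. By symmetry assume that $\Pi$ comes before $\Pi'$. The edges between $\Pi$ and $\Pi'$ lie above level $\ell$ on $[1,x]$ and below level $\ell$ on $[1,y]$. So none of them lies on both sides. A face $\Pi''$ containing one of them has no edge on $[x,y]$, and hence has at least $0.45|\partial\Pi''|$ edges on $[1,x]$. Therefore the upper ends of its last edges on the two sides differ in level by at least $0.45|\partial\Pi''|$. But these ends are joined by interior arcs of $\Pi''$, which is impossible.

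So $\Pi'$ directly follows $\Pi$ along $[1,x]$. Then $\Lambda'$ contains either $e_\ell(x)$ or the upper end of the segment of $\Lambda$. Thus $\Lambda'\in\mathcal S(x)\cap\mathcal S(y)$, and the claim is proved.

Now let $\mu_i$ be concentrated and diffuse on $G$. Applying Lemma 4(i) to the level and conditioning, we may assume that $\mu_i$ is supported in $\{R_i\le|x|\le R_i+K\}$, where $R_i\to\infty$. Take an integer $r\ge r(1/100)$ for this sequence and put $\ell=R_i-10r$. Let $\delta_i$ be the maximum of $\mu_i\{x:\Lambda\in\mathcal S(x)\}$ over all edges and blocks $\Lambda$.

Color the edges and blocks red or blue independently at random. The measure of the set of $x$ with $\mathcal S(x)$ entirely red has mean at least $1/32$ and variance at most $5\delta_i$. The same holds for blue. By the claim, these two sets are at distance greater than $r$, so they cannot both have measure at least $1/100$. Hence $\delta_i$ is bounded away from zero. Thus a definite part of $\mu_i$ lies within $K+10r$ of one edge or one block. An edge is excluded because $\mu_i$ is diffuse, and a block is excluded by the hypothesis.
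\end{proof}

\begin{theorem}
There is a countable expander-free group $G$ with a recursive aspherical presentation such that no finitely generated group containing $G$ has a sweepout.
\end{theorem}

\begin{proof}
Fix an even $N$. Compute a rational $\epsilon>0$ as in Lemma 2, and take the graphs $Y_n$ of Lemma 3. Add to $Y_n$ a binary tree with $|A|$ leaves, and join the leaves to the points of one fiber of $Y_n\to\Theta_n$ by paths of length $g$. The new graphs are connected, and have degree at most $D+1$, girth at least $g$ and diameter at most $12g$.

Osajda proved the following [Os, Theorem 2.7 and the remark after it]. A recursive sequence of connected graphs of bounded degree, with girth tending to infinity and with bounded ratio of diameter to girth, has a recursive subsequence with a recursive labelling of the kind described above. Restrict this labelling to the components of the $Y_n$, and let $G_N$ be the resulting group. It is expander-free by Lemmas 5 and 6. Placing the components disjointly, we embed each $Y_n$ of the subsequence in its Cayley graph.

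Let $G$ be the free product of the groups $G_N$ over all even $N$. Its presentation is recursive and aspherical, and it is expander-free by Lemma 4. In a finitely generated group containing $G$, the generators of each $G_N$ have bounded length. So Lemma 2 excludes sweepouts of every even dimension.
\end{proof}

\section{Aspherical embeddings}

A group has \emph{type $F$} if it has a finite classifying complex. We use freely that a graph of aspherical complexes with $\pi_1$-injective edge maps is aspherical. We write $q_\beta=\beta^{-1}q\beta$.

\begin{lemma}
Let $f:\N\to\N$ be computable and let $J=\langle c\rangle*\Z^2$. There are a group $K\supset J$ of type $F$, built from the trivial group, and a finitely generated free subgroup $L\subset K$ such that $L\cap J$ is generated by the elements $c_\beta$ with $\beta=(2^n,2^{f(n)})$, $n\in\N$.
\end{lemma}

\begin{proof}
Take a deterministic counter machine [Mi] with $k\ge2$ counters that, started at $(n,m,0,\dots,0)$, halts with all counters zero exactly when $m=f(n)$. We let it act on $\Z^k$, representing the counter value $n$ by $2^n$. An increment doubles a coordinate. A test halves the coordinate if it is even, and takes the zero branch if it is odd. Add a new state $c$ with one instruction, which sends $(x_1,x_2,0,\dots,0)$ to $(x_1,x_2,1,\dots,1)$ in the starting state. Let $\mathcal Q$ be the set of states. There are finitely many moves, each of the form
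$$(q,\beta+\lambda)\mapsto(q',\beta'+\theta\lambda),\qquad\lambda\in\Lambda,$$
where $\theta:\Lambda\to\Lambda'$ is an isomorphism between subgroups of $\Z^k$.

The moves define a graph on $\mathcal Q\times\Z^k$. Let $\mathcal T$ be the component of the halting state with the vector $(1,\dots,1)$. This vertex has no outgoing edge, and every other vertex has at most one. So $\mathcal T$ is a tree, and it consists of the configurations that lead to this vertex. The machine does not change the odd part of a coordinate. Hence $(c,(x_1,x_2,0,\dots,0))$ lies in $\mathcal T$ exactly when $(x_1,x_2)=(2^n,2^{f(n)})$ for some $n$.

Let $K_0=F(\mathcal Q)*\Z^k$. The elements $q_\beta$ form a free basis of the normal closure of $\mathcal Q$. For each move add a stable letter that conjugates $\langle q_\beta\rangle*\Lambda$ to $\langle q'_{\beta'}\rangle*\Lambda'$ by $q_\beta\mapsto q'_{\beta'}$ and $\theta$. The resulting group $K$ has type $F$ and is built from the trivial group. It contains $J$, with $\Z^2$ given by the first two coordinates.

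Let $L_0$ be generated by the $q_\beta$ with $(q,\beta)\in\mathcal T$, and let $L$ be generated by $L_0$ and the stable letters. The intersection of $L_0$ with $\langle q_\beta\rangle*\Lambda$ is generated by the $q_{\beta+\lambda}$ with $(q,\beta+\lambda)\in\mathcal T$. Since $\mathcal T$ is a component, the stable letters match these intersections. By Britton's lemma, $L$ is the corresponding HNN extension of $L_0$, and $L\cap K_0=L_0$. This gives the assertion about $L\cap J$. The group $L$ has one relation for each edge of the tree $\mathcal T$, and these relations eliminate all generators of $L_0$ but one. So $L$ is free of finite rank.
\end{proof}

In a free group with basis $a,b$ we call $a^{-2^n}ba^{2^n}$, $n\in\N$, the \emph{standard elements}. They freely generate a subgroup.

\begin{lemma}
Let $F$ be the free product of three free groups of rank two, with standard elements $x_n$, $y_n$ and $z_n$. Let $f$ be computable, and let $C\subset F$ be generated by the elements $x_ny_{f(n)}^{\pm1}z_n^{-1}$, with a fixed sign. Then the double $F*_CF$ embeds in a group of type $F$ built from the trivial group.
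\end{lemma}

\begin{proof}
Let $a_i,b_i$ be the bases of the factors. Let the first generator of $\Z^2$ act on $F$ by conjugating the first factor by $a_1$ and the third by $a_3$. Let the second generator conjugate the second factor by $a_2$. Put $c=b_1b_2^{\pm1}b_3^{-1}$.

The elements $c_\beta$, $\beta\in\Z^2$, are free. Indeed, write a reduced product of them in the letters $a_i^{-j}b_ia_i^j$; the middle letters never cancel. So $J=\langle c\rangle*\Z^2$ embeds in $F\rtimes\Z^2$. Take $K$ and $L$ from Lemma 7 and put $K'=(F\rtimes\Z^2)*_JK$. Then $L\cap F=L\cap J=C$. Hence $F*_CF$ embeds in $K'*_LK'$, which has the required properties.
\end{proof}

\begin{theorem}
Every countable group $G$ with a recursive aspherical presentation embeds in a group of type $F$ built from $G$.
\end{theorem}

\begin{proof}
Triangulate the presentation complex and identify all its vertices. Up to homotopy this only wedges on circles. Adding redundant triangles if necessary, we may therefore assume that the generators are $x_k$, $k\in\N$, and that the relators are $x_{i(n)}x_{j(n)}x_{k(n)}^{-1}$, $n\in\N$, with computable indices.

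Let $Z$ and $Z'$ be free of rank two, with standard elements $z_k$ and $z'_k$. Let $G_1$ be the amalgam of $G*Z$ and $Z'$ over the free group with basis $z_k^{-1}x_k=z_k'$. Eliminating the $x_k$ gives an aspherical presentation of $G_1$ on the four generators of $Z*Z'$, with relators
$$r_n=z_{i(n)}\,z'_{i(n)}\,z_{j(n)}\,z'_{j(n)}\,(z'_{k(n)})^{-1}z_{k(n)}^{-1}=w_1(n)\cdots w_6(n).$$
Here $w_s(n)$ lies in $Z_s$, which is $Z$ or $Z'$ and embeds in $G_1$. Let $\bar Z$ be another free group of rank two. There is a homomorphism $w\mapsto\bar w$ from $Z*Z'$ to $\bar Z$ that is an isomorphism on each factor and sends $z_k$ and $z_k'$ to mutually inverse elements. It kills every $r_n$.

Let $H_s$, $s\in\Z/6$, be free of rank two with standard elements $h_s(n)$, and let $\bar H_s$ be copies of them. Put
$$B=G_1*H_1*\dots*H_6,\qquad\bar B=\bar Z*\bar H_1*\dots*\bar H_6,$$
$$c_s(n)=h_{s-1}(n)\,w_s(n)\,h_s(n)^{-1}\in F_s=H_{s-1}*Z_s*H_s .$$
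Define $\bar c_s(n)\in\bar F_s\subset\bar B$ in the same way. Then $c_1(n)\cdots c_6(n)$ is a conjugate of $r_n$, so it is trivial in $B$. The product $\bar c_1(n)\cdots\bar c_6(n)$ is trivial in the free group $\bar B$.

Let $C_s$ be generated by the $c_s(n)$, and let $C$ be generated by all the $C_s$. Projecting to $H_1*\dots*H_6$ shows that $C$ is free on the $c_s(n)$ with $1\le s\le5$, and that the projection is injective on $C$. The same holds in $\bar B$. So we can form $G_2=B*_C\bar B$ by identifying $c_s(n)$ with $\bar c_s(n)$.

We claim that $C\cap F_s=C_s$. The projection of $C$ has the basis $h_t(n)h_s(n)^{-1}$, $t\ne s$. Together with the $h_s(n)$, these elements form a basis of the group generated by all $h_t(n)$. That group meets $H_{s-1}*H_s$ in the subgroup generated by the basis elements $h_s(n)$ and $h_{s-1}(n)h_s(n)^{-1}$. The claim follows, and it holds in $\bar B$ for the same reason. Hence the double $\Delta_s=F_s*_{C_s}\bar F_s$ embeds in $G_2$.

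Let $R$ be the finite wedge of circles with group $Z*Z'*H_1*\dots*H_6*\bar B$. Attach a 2-cell $c_s(n)=\bar c_s(n)$ for every $n$ and each of the six values of $s$, and call the result $\mathcal K$. In the presence of the first five cells with index $n$, the attaching map of the sixth is homotopic to $r_n$. So $\mathcal K$ is homotopy equivalent to the standard complex of the amalgam $G_2$, which is aspherical.

Let $R_s\subset R$ be the wedge for $F_s*\bar F_s$, and let $\mathcal D_s$ be its union with the cells of the $s$-th family. This is an aspherical complex with group $\Delta_s$. Lemma 8 gives a $\pi_1$-injective cellular map from $\mathcal D_s$ to a finite aspherical complex $\mathcal E_s$ whose group is built from the trivial group. Attach the six mapping cylinders to $\mathcal K$. The resulting space is aspherical, and its group contains $G$ and is built from $G$.

Every 2-cell of $\mathcal K$ lies in exactly one $\mathcal D_s$, so it is a free face of the cylinder over it. Collapsing all these cylinders leaves the union of $R$ with the mapping cylinders of the maps $R_s\to\mathcal E_s$. This complex is finite.
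\end{proof}

\section{Aspherical manifolds}

It remains to pass from a finite complex to a closed manifold.

\begin{theorem}
In every sufficiently large dimension there is a closed orientable aspherical manifold $M$ with the following properties.
\begin{enumerate}
\item No expander is weakly embedded in $\pi_1(M)$, or in $\pi_1(M\times T^k)$ for any $k$.
\item The class $1\in H^0(M;\Q)$ is not proper Lipschitz. In particular, the cohomology of $M$ is not canonically Lipschitz.
\item For every $k$, the pullback to $M\times T^k$ of the generator of $H^k(T^k;\Q)$ is not proper Lipschitz.
\item The universal cover of $M$ has no rationally acyclic equivariant Higson dominated compactification.
\item The group $\pi_1(M)$ does not embed coarsely in any Hadamard manifold.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorems 2 and 3 and Lemma 4, the group $G$ of Theorem 2 lies in an expander-free group $\Gamma_0$ of type $F$. Take a regular neighborhood $U$ of a finite $B\Gamma_0$ in a Euclidean space of the given dimension, and a flag triangulation $\Sigma$ of $\partial U$. Let $\tilde\Sigma$ be the preimage of $\Sigma$ in the universal cover of $U$, and let $\tilde W$ be the right-angled Coxeter group with nerve $\tilde\Sigma$. The reflection trick of Davis [Da, Chapter 11] gives a closed orientable aspherical manifold $M$ whose group contains $\Gamma_0$ and has finite index in $\tilde W\rtimes\Gamma_0$.

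Enumerate the vertices $v_1,\dots,v_m$ of $\Sigma$. Let $\Gamma_j$ be generated by $\Gamma_0$ and the reflections over $v_1,\dots,v_j$. The group $\Gamma_0$ acts freely on the vertices of $\tilde\Sigma$, and no edge joins two vertices of the same orbit. Hence
$$\Gamma_j=\Gamma_{j-1}*_{W_j}(W_j\times\Z/2),$$
where $W_j$ is generated by the reflections over $v_1,\dots,v_{j-1}$ that are adjacent to a fixed lift of $v_j$. So $\Gamma_m=\tilde W\rtimes\Gamma_0$ is built from $\Gamma_0$. The same is then true of $\pi_1(M)$ and of its iterated HNN extension $\pi_1(M)\times\Z^k$. Lemma 4 gives (1).

Since $\pi_1(M)$ contains $G$, it has no sweepout. This gives (5), and by Proposition 1 it gives (2) and (3). By [D1, Theorem 2], a compactification as in (4) would make the cohomology of $M$ canonically Lipschitz. So (4) follows from (2).
\end{proof}

\end{document}
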